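\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\weaklystar}{\rightharpoonup^\ast}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title[Relaxation of nonlocal supremal functionals]{A short proof of the relaxation theorem for nonlocal $L^\infty$-functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kreisbeck and Zappale on weak$^\ast$ lower semicontinuity and relaxation of the functionals
\[
L^\infty(\Omega)\ni u\mapsto \esssup_{(x,y)\in\Omega\times\Omega}W(u(x),u(y)).
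\]
Along a weakly$^\ast$ convergent sequence we follow only two numbers, the essential infimum and the essential supremum. This expresses the relaxed energy of $u$ as a minimum over the intervals containing its values, and both parts of the theorem can be read off. We also recover their description of the weak$^\ast$ closures of nonlocal inclusions, including its vectorial case.
\end{abstract}

\maketitle

\section{Introduction}

For double integrals $\int_\Omega\int_\Omega W(u(x),u(y))\,dx\,dy$, weak lower semicontinuity is governed by the separate convexity of $W$ \cite{BeP06,Ped97}, but the relaxation need not be a double integral \cite{Bra24,KZ21,MCT20}. This note concerns their supremal counterparts
\begin{equation}\label{J}
J_W(u):=\esssup_{(x,y)\in\Omega\times\Omega}W(u(x),u(y)),\qquad u\in L^\infty(\Omega;\R^m),
\end{equation}
where $\Omega\subset\R^n$ is non-empty, open and bounded. The direct method raises two questions.
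\begin{itemize}
\item[(Q1)] For which $W$ is $J_W$ weakly$^\ast$ lower semicontinuous?
\item[(Q2)] How can one compute the relaxation
\[
J_W^{\rm rlx}(u):=\inf\Bigl\{\liminf_{j\to\infty}J_W(u_j): u_j\weaklystar u\text{ in }L^\infty(\Omega;\R^m)\Bigr\}\,?
\]
\end{itemize}
Kreisbeck \& Zappale \cite[Theorem~1.3]{KZ20} answered both for $m=1$, in terms of the symmetrized and diagonalized supremand
\begin{equation}\label{What}
\widehat W(\alpha,\beta):=\max\{W(\alpha,\alpha),\,W(\alpha,\beta),\,W(\beta,\alpha),\,W(\beta,\beta)\}.
\end{equation}
Our purpose is to give a short proof of their theorem. We allow $W$ to take values in $\R_\infty:=\R\cup\{\infty\}$. The convexity notions are recalled in Section~\ref{sec:notation}.

\begin{Theorem}\label{theo:main}
Let $W:\R\times\R\to\R_\infty$ be lower semicontinuous and coercive, that is, $W(\xi,\zeta)\to\infty$ as $|(\xi,\zeta)|\to\infty$.
\begin{itemize}
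\item[$(i)$] $J_W$ is weakly$^\ast$ lower semicontinuous on $L^\infty(\Omega)$ if and only if $\widehat W$ is separately level convex.
\item[$(ii)$] $J_W^{\rm rlx}=J_{\widehat W^{\rm slc}}$, where $\widehat W^{\rm slc}$ is the separately level convex envelope of $\widehat W$.
\end{itemize}
\end{Theorem}

What we prove directly is the formula
\begin{equation}\label{formula}
J_W^{\rm rlx}(u)=\min\{\widehat W(\alpha,\beta):\alpha\le u\le\beta\text{ a.e.~in }\Omega\}.
\end{equation}
A function that takes only the values $\alpha$ and $\beta$ has energy at most $\widehat W(\alpha,\beta)$, and such functions approximate every $u$ with $\alpha\le u\le\beta$. Conversely, \emph{every} function $v$ has energy at least $\widehat W(\essinf v,\esssup v)$. The lower bound therefore needs only the compactness of a bounded sequence in $\R^2$.

The proof in \cite{KZ20} goes through the solution sets of nonlocal inclusions,
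\[
\A_K:=\{u\in L^\infty(\Omega;\R^m):(u(x),u(y))\in K\text{ for a.e.~}(x,y)\in\Omega\times\Omega\}.
\]
Their closures are found using Young measures, a constrained approximation by simple functions, maximal Cartesian subsets and Blaschke's selection theorem. A diagonal argument over the sublevel sets of $W$ then gives the relaxation. Kreisbeck, Ritorto \& Zappale \cite{KRZ22} later settled the vectorial problem, with Theorem~\ref{theo:main} as a special case, building on the results on inclusions in \cite{KZ20,KZ21}. Our proof of Theorem~\ref{theo:main} uses none of these tools or results.

The closure theorem \cite[Theorem~1.1]{KZ20} now comes afterwards. For $m=1$ it is a special case of Theorem~\ref{theo:main}, and for $m>1$ it follows from the same preliminary lemmas.

\begin{Theorem}\label{theo:closure}
Let $K\subset\R^m\times\R^m$ be compact and let $S:=\widehat K^{\rm sc}$. If $m>1$, suppose that $S$ is compact and that
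\begin{equation}\label{H}
\begin{gathered}
\text{each non-empty maximal Cartesian subset of $S$}\\
\text{equals $[\alpha,\beta]\times[\alpha,\beta]$ for some $(\alpha,\beta)\in\widehat K$.}
\end{gathered}
\end{equation}
Then the weak$^\ast$ closure of $\A_K$ is $\A_S$.
\end{Theorem}

Condition \eqref{H} is part of the hypothesis \cite[(5.17)]{KZ20}, and it implies the other part.

Several of our ingredients come from earlier work. Diagonalization and the use of two-valued oscillations for this problem are from \cite{KZ20}, and the form \eqref{What} appears in \cite{KRZ22}. Lemma~\ref{lem:envelope} is a version for functions of the description of separately convex hulls as unions of squares in \cite[Lemmas~4.7 and~7.4]{KZ20}. Lemmas~\ref{lem:range} and~\ref{lem:osc} are standard measure theory; for related uses of supports of measures, see \cite[Section~3]{KZ21} and \cite[Section~2.1]{KRZ22}. The closest argument we know is that of Braides \cite{Bra24}. He relaxes one particular double integral, whose finite-energy functions take at most two values, by passing to the limit in those values, and he obtains a minimum constrained by $\essinf u$ and $\esssup u$. The simplification here comes from seeing that, for \eqref{J}, the two extreme values suffice for arbitrary sequences and supremands.

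Section~\ref{sec:prelim} contains the notation and the two standard lemmas, and Section~\ref{sec:envelope} computes $\widehat W^{\rm slc}$. Theorem~\ref{theo:main} is proved and illustrated in Section~\ref{sec:supremal}. Section~\ref{sec:inclusions}, which is not needed for that proof, treats Theorem~\ref{theo:closure} and the vectorial variants of Theorem~\ref{theo:main} given in \cite{KZ20}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
For $\alpha,\beta\in\R^m$, let $[\alpha,\beta]=[\beta,\alpha]$ be the closed segment joining them. We write $A^2:=A\times A$, and $L_c(U):=\{U\le c\}$ for the sublevel sets of a function $U$. For $E\subset\R^m\times\R^m$, set
\[
\widehat E:=\{(\alpha,\beta):\{\alpha,\beta\}^2\subset E\}.
\]
Then $L_c(\widehat W)=\widehat{L_c(W)}$ for all $c\in\R$, so \eqref{What} agrees with the definition by sublevel sets in \cite[(7.1)]{KZ20}. If $W$ is lower semicontinuous and coercive, so is $\widehat W$.

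A set $E$ is \emph{separately convex} if all its sections $\{\xi:(\xi,\zeta)\in E\}$ and $\{\zeta:(\xi,\zeta)\in E\}$ are convex. The smallest such set containing $E$ is $E^{\rm sc}$. A function $U$ is \emph{separately level convex} if all $L_c(U)$ are separately convex. Equivalently,
\begin{equation}\label{slc}
U(\xi,\zeta)\le\max\{U(\xi_1,\zeta),U(\xi_2,\zeta)\}\quad\text{for }\xi\in[\xi_1,\xi_2],
\end{equation}
and likewise in the second variable. The largest such function below $U$ is $U^{\rm slc}$.

\subsection{Essential values}
The essential range $R(u)$ of $u\in L^\infty(\Omega;\R^m)$ consists of those $\xi$ for which $u^{-1}(B)$ has positive measure for every open ball $B\ni\xi$. Its complement is covered by countably many balls with null preimage, so $u\in R(u)$ a.e.

\begin{Lemma}\label{lem:range}
If $W:\R^m\times\R^m\to\R_\infty$ is lower semicontinuous, then $J_W(u)=\sup_{R(u)^2}W$.
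\end{Lemma}

\begin{proof}
The inequality $\le$ holds because $u\in R(u)$ a.e. If $\xi,\zeta\in R(u)$ and $c<W(\xi,\zeta)$, there are open balls $B\ni\xi$ and $B'\ni\zeta$ with $W>c$ on $B\times B'$. Since $u^{-1}(B)\times u^{-1}(B')$ has positive measure, $J_W(u)\ge c$.
\end{proof}

For $m=1$, both $\essinf u$ and $\esssup u$ belong to $R(u)$. Hence
\begin{equation}\label{key}
J_W(u)\ge\widehat W(\essinf u,\esssup u).
\end{equation}

For coercive $W$, Lemma~\ref{lem:range} also shows that the sublevel sets of $J_W$ are bounded. As closed balls in $L^\infty$ are weakly$^\ast$ compact and metrizable, it suffices to work with sequences throughout.

\subsection{Oscillations}

\begin{Lemma}\label{lem:osc}
Let $\alpha,\beta\in\R^m$ and let $u:\Omega\to[\alpha,\beta]$ be measurable. Then there are measurable $u_j:\Omega\to\{\alpha,\beta\}$ with $u_j\weaklystar u$.
\end{Lemma}

\begin{proof}
Write $u=\alpha+\theta(\beta-\alpha)$ with $\theta:\Omega\to[0,1]$ measurable. A cubic grid of mesh $1/j$ divides $\Omega$ into finitely many cells $C$. In each, choose a subset $C\cap\{x_1<t\}$ of measure $\int_C\theta\,dx$, and let $\theta_j$ equal $1$ on these subsets and $0$ elsewhere. Then $|\theta_j-\theta|\le1$, and $\theta_j-\theta$ has integral zero on each cell. For $\varphi\in C_c(\Omega)$ this gives
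\[
\Bigl|\int_\Omega(\theta_j-\theta)\varphi\,dx\Bigr|\le|\Omega|\,\max_C\,\operatorname{osc}_C\varphi\to0 .
\]
By the density of $C_c(\Omega)$ in $L^1(\Omega)$, we have $\theta_j\weaklystar\theta$. Take $u_j:=\alpha+\theta_j(\beta-\alpha)$.
\end{proof}

\section{Diagonalization and separate level convexity}\label{sec:envelope}

Let $W$ be as in Theorem~\ref{theo:main}, and define for $\xi,\zeta\in\R$
\begin{equation}\label{V}
V(\xi,\zeta):=\min\{\widehat W(\alpha,\beta):\xi,\zeta\in[\alpha,\beta]\}.
\end{equation}
The minimum exists because $\widehat W$ is lower semicontinuous and coercive and the constraint is closed. By definition, $V$ is symmetric and
\begin{equation}\label{mono}
V(\xi,\zeta)\le V(\alpha,\beta)\le\widehat W(\alpha,\beta)\quad\text{whenever }\xi,\zeta\in[\alpha,\beta].
\end{equation}

\begin{Lemma}\label{lem:envelope}
The function $V$ is lower semicontinuous and coercive, and $V=\widehat W^{\rm slc}$.
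\end{Lemma}

\begin{proof}
Each $L_c(V)$ is the union of the squares $[\alpha,\beta]^2$ over $(\alpha,\beta)\in L_c(\widehat W)$. It is thus a continuous image of the compact set $L_c(\widehat W)\times[0,1]^2$, which gives the first assertion.

On the real line, $[\xi_1,\xi_2]\subset[\xi_1,\zeta]\cup[\xi_2,\zeta]$ for every $\zeta$. So \eqref{mono} implies \eqref{slc} for $V$, and by symmetry $V$ is a separately level convex minorant of $\widehat W$. Let $U$ be any other, and let $\xi,\zeta\in[\alpha,\beta]$. Using \eqref{slc} once in each variable, we get
\[
U(\xi,\zeta)\le\max_{\{\alpha,\beta\}^2}U\le\max_{\{\alpha,\beta\}^2}\widehat W=\widehat W(\alpha,\beta).
\]
Minimizing over $(\alpha,\beta)$ gives $U\le V$.
\end{proof}

\section{Nonlocal supremal functionals}\label{sec:supremal}

\subsection{Lower semicontinuity and relaxation}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
$(ii)$ Fix $u\in L^\infty(\Omega)$, and put $a:=\essinf u$ and $b:=\esssup u$. We have $J_V(u)\le V(a,b)$ by \eqref{mono}, and the reverse inequality by \eqref{key} applied to $V$. In view of Lemma~\ref{lem:envelope}, it remains to show
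\begin{equation}\label{goal}
J_W^{\rm rlx}(u)=V(a,b),
\end{equation}
which is \eqref{formula}.

For the upper bound, choose $[\alpha,\beta]\ni a,b$ with $\widehat W(\alpha,\beta)=V(a,b)$. Lemma~\ref{lem:osc} gives $u_j\weaklystar u$ with values in $\{\alpha,\beta\}$, so that $J_W(u_j)\le\widehat W(\alpha,\beta)=V(a,b)$.

For the lower bound, let $u_j\weaklystar u$. The numbers $a_j:=\essinf u_j$ and $b_j:=\esssup u_j$ are bounded, since weakly$^\ast$ convergent sequences are bounded. Pass to a subsequence along which $J_W(u_j)$ tends to its lower limit and $(a_j,b_j)\to(\alpha,\beta)$. The inequalities $a_j\le u_j\le b_j$ pass to the weak$^\ast$ limit, so $\alpha\le a\le b\le\beta$. By \eqref{key} and the lower semicontinuity of $\widehat W$,
\[
\lim_{j\to\infty}J_W(u_j)\ge\liminf_{j\to\infty}\widehat W(a_j,b_j)\ge\widehat W(\alpha,\beta)\ge V(a,b).
\]

$(i)$ Lower semicontinuity of $J_W$ means that $J_W\le J_W^{\rm rlx}$. If $\widehat W$ is separately level convex, then $W\le\widehat W=V$, and hence $J_W\le J_V=J_W^{\rm rlx}$.

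Conversely, suppose that $J_W\le J_W^{\rm rlx}$. Given $\xi,\zeta\in\R$, let $u=\xi$ on a subset of half the measure of $\Omega$ and $u=\zeta$ elsewhere. By \eqref{goal},
\[
\widehat W(\xi,\zeta)=J_W(u)\le J_W^{\rm rlx}(u)=V(\xi,\zeta).
\]
Thus $\widehat W=V$, which is separately level convex.
\end{proof}

\begin{Remark}
By \eqref{mono}, $\widehat V=V$. Part $(i)$, applied to $V$, therefore shows that $J_W^{\rm rlx}=J_V$ is itself weakly$^\ast$ lower semicontinuous. It is thus the largest weakly$^\ast$ lower semicontinuous functional below $J_W$, in both the sequential and the topological sense.
\end{Remark}

\subsection{An explicit example}

\begin{Example}
Let $W$ be as in Theorem~\ref{theo:main}, and suppose that for each $r\ge0$ it has the same value $g(r)$ at the four points $(\pm r,\pm r)$. Then $\widehat W(\alpha,\beta)\ge g(\max\{|\alpha|,|\beta|\})$, with equality if $\alpha=-\beta$. So \eqref{formula} becomes
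\[
J_W^{\rm rlx}(u)=\min\{g(r):r\ge\|u\|_{L^\infty(\Omega)}\}.
\]
This covers both four-well supremands of \cite[Example~7.7]{KZ20}. For the distance to $\{-1,1\}^2$ one has $g(r)=\sqrt2\,|r-1|$. For the distance to $\{(\pm1,0),(0,\pm1)\}$ one has $g(r)=\sqrt{r^2+(r-1)^2}$.
\end{Example}

\section{Nonlocal inclusions}\label{sec:inclusions}

A Cartesian subset of $E\subset\R^m\times\R^m$ is a subset of the form $A^2$, and maximality refers to inclusion. Let $\chi_E$ be $0$ on $E$ and $\infty$ elsewhere. For closed $E$, Lemma~\ref{lem:range} with $W=\chi_E$ gives
\begin{equation}\label{range}
u\in\A_E\iff R(u)^2\subset E\iff R(u)^2\subset\widehat E.
\end{equation}
In particular $\A_E=\A_{\widehat E}$. Moreover, $\A_E$ determines $\widehat E$, as two-valued functions show.

\begin{proof}[Proof of Theorem~\ref{theo:closure}]
For $m=1$, apply Theorem~\ref{theo:main}\,$(ii)$ to $W=\chi_K$. Here $\widehat W=\chi_{\widehat K}$ and $\widehat W^{\rm slc}=\chi_S$. The functional $J_W^{\rm rlx}$ vanishes exactly on the closure of $\A_K$, and $J_{\chi_S}$ vanishes exactly on $\A_S$.

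Let $m>1$. If $(\alpha,\beta)\in\widehat K$, then $\{\alpha,\beta\}^2\subset\widehat K$, and hence $[\alpha,\beta]^2\subset S$. By Zorn's lemma, every Cartesian subset of $S$ lies in a maximal one. So \eqref{H} shows, for non-empty $A$, that
\[
A^2\subset S\iff A\subset[\alpha,\beta]\text{ for some }(\alpha,\beta)\in\widehat K.
\]
Taking $A=\{\xi,\zeta\}$, we see that $\widehat S=\bigcup_{(\alpha,\beta)\in\widehat K}[\alpha,\beta]^2$, which is compact. Taking $A=R(u)$ and using \eqref{range}, we obtain
\[
\A_{\widehat S}=\{\alpha+\theta(\beta-\alpha):(\alpha,\beta)\in\widehat K,\ \theta\in L^\infty(\Omega),\ 0\le\theta\le1\}.
\]
This set is weakly$^\ast$ compact: in any sequence, we may extract a subsequence for which $(\alpha_j,\beta_j)$ converges in $\widehat K$ and $\theta_j$ converges weakly$^\ast$. It contains $\A_K=\A_{\widehat K}$, and by Lemma~\ref{lem:osc} it lies in the closure of $\A_K$. Using only \eqref{H}, we have shown that
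\begin{equation}\label{closure}
\text{the weak$^\ast$ closure of $\A_K$ is $\A_{\widehat S}$.}
\end{equation}
Finally, $\A_{\widehat S}=\A_S$ because $S$ is closed.
\end{proof}

The vectorial statements \cite[Corollary~7.2 and Remark~7.6]{KZ20} follow at once.

\begin{Corollary}
Let $m>1$, let $W:\R^m\times\R^m\to\R$ be lower semicontinuous and coercive, and set $S_c:=L_c(\widehat W)^{\rm sc}$. Suppose that \eqref{H} holds for $K=L_c(W)$ for every $c\in\R$.
\begin{itemize}
\item[$(i)$] $J_W$ is weakly$^\ast$ lower semicontinuous if and only if $\widehat{S_c}=L_c(\widehat W)$ for all $c$.
\item[$(ii)$] If $U:=\widehat W^{\rm slc}$ satisfies $L_c(U)=S_c$ for all $c$, then $J_W^{\rm rlx}=J_{\widehat U}$.
\end{itemize}
\end{Corollary}

\begin{proof}
By \eqref{closure}, the set $\{J_W\le c\}=\A_{L_c(W)}$ has closure $\A_{\widehat{S_c}}$. By \eqref{range}, these two sets coincide exactly when $L_c(\widehat W)=\widehat{S_c}$. This proves $(i)$.

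In $(ii)$, the set $\{J_{\widehat U}\le c\}=\A_{\widehat{S_c}}$ is the closure of $\{J_W\le c\}$ for every $c$. Hence $J_{\widehat U}$ is a lower semicontinuous minorant of $J_W$, so that $J_{\widehat U}\le J_W^{\rm rlx}$. Also, $J_{\widehat U}(u)\le c$ implies $J_W^{\rm rlx}(u)\le c$, which gives the reverse inequality.
\end{proof}

\end{document}
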